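\documentclass[11pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{deft}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dbar}{\partial_{\overline z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of stability with partial measurements]{A short proof of stability for the magnetic Schr\"odinger operator with partial measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short proof of the stability estimates of L.~Potenciano-Machado, A.~Ruiz and L.~Tzou for the magnetic field and the electric potential in a bounded domain of $\R^n$, $n\geq 3$, with Neumann data measured near the part of the boundary illuminated from a point. We let the point move in a hyperplane and send that hyperplane to infinity. The measurements then control ordinary Fourier transforms in an open cone, and no ray transform has to be inverted. The exponent in the logarithmic moduli improves from $\sigma/(3(1+\sigma))$ to $\sigma$, and the domain may have any topology.
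\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a bounded smooth domain $\Omega\subset\R^n$, $n\geq3$, with outer unit normal $\nu$. A magnetic potential $A\in W^{1,\infty}(\Omega;\C^n)$ and an electric potential $q\in L^\infty(\Omega;\C)$ define the magnetic Schr\"odinger operator
\[
\LL_{A,q}=-\Delta-2iA\cdot\nabla-i\dive A+A\cdot A+q .
\]
The dot product is always bilinear, so the transpose of $\LL_{A,q}$ is $\LL_{-A,q}$. We identify vectors with $1$-forms. The magnetic field of $A=(A^1,\dots,A^n)$ is the $2$-form $dA$ with components $(dA)_{jk}=\partial_jA^k-\partial_kA^j$. When $0$ is not a Dirichlet eigenvalue of $\LL_{A,q}$, the Dirichlet-Neumann (DN) map $\Lambda_{A,q}:H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$ sends the trace of a solution $u\in H^1(\Omega)$ of $\LL_{A,q}u=0$ to $(\partial_\nu+iA\cdot\nu)u$.

We want to estimate $dA$ and $q$ from a part of these measurements. Let $x_0$ be a point outside the convex hull of $\overline\Omega$. It illuminates the region
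\[
\partial\Omega_{-,0}(x_0)=\{x\in\partial\Omega:(x-x_0)\cdot\nu(x)\leq0\}.
\]
Let $F\subset\partial\Omega$ be an open neighborhood of this region, and let $\chi_F\in C_c^\infty(F)$ equal $1$ on $\partial\Omega_{-,0}(x_0)$. The partial DN map is $\Lambda^\sharp_{A,q}=\chi_F\Lambda_{A,q}$. For two pairs of potentials $(A_j,q_j)$, $j=1,2$, we abbreviate the corresponding operators to $\LL_j$, $\Lambda_j$ and $\Lambda_j^\sharp$. Norms of DN maps are taken from $H^{1/2}(\partial\Omega)$ to $H^{-1/2}(\partial\Omega)$, and $\chi_\Omega h$ is the extension of $h$ by zero outside $\Omega$.

\begin{deft}
Let $M>0$ and $\sigma\in(0,1/2)$. The pair $(A,q)$ is {\bf admissible} if $0$ is not a Dirichlet eigenvalue of $\LL_{A,q}$ and
\[
\|A\|_{C^{1+\sigma}(\overline\Omega)}\leq M,\qquad \|q\|_{L^\infty(\Omega)}\leq M .
\]
\end{deft}

\begin{thm}\label{thm:mag}
There is $C>0$, depending only on $\Omega$, $x_0$, $\chi_F$, $M$ and $\sigma$, with the following property. If $(A_1,q_1)$ and $(A_2,q_2)$ are admissible, $A_1=A_2$ on $\partial\Omega$, and $\|\Lambda_1^\sharp-\Lambda_2^\sharp\|\leq\eps$ for some $\eps\in(0,e^{-16}]$, then
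\[
\|dA_1-dA_2\|_{L^2(\Omega)}\leq C\,\big(\log|\log\eps|\big)^{-\sigma}.
\]
\end{thm}

\begin{thm}\label{thm:el}
If in addition $\|\chi_\Omega q_j\|_{H^\sigma(\R^n)}\leq M$ for $j=1,2$, then, with a constant depending on the same quantities,
\[
\|q_1-q_2\|_{L^2(\Omega)}\leq C\,\big(\log\log|\log\eps|\big)^{-\sigma}.
\]
\end{thm}

With $\sigma/(3(1+\sigma))$ in place of the exponent $\sigma$, these are the two main theorems of Potenciano-Machado, Ruiz and Tzou \cite{PRT}. The bound $\eps\leq e^{-16}$ makes the iterated logarithms larger than $1$. The proofs in \cite{PRT} also take $\eps$ small and use a bound on $\|q_j\|_{L^\infty}$, although the statements there leave this implicit. We do not need $\Omega$ to be simply connected or $\partial\Omega$ to be connected. Nor do we need the assumptions of \cite{PRT} that $\chi_\Omega A_j\in C^{1+\sigma}(\R^n)$ and $\partial_\nu A_1=\partial_\nu A_2$ on $\partial\Omega$. The number of logarithms is the same as in \cite{PRT}.

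\medskip

Let us recall the earlier work. With full data, uniqueness is due to Sun \cite{Sun} under a smallness condition, to Nakamura, Sun and Uhlmann \cite{NSU} without it, and to Krupchyk and Uhlmann \cite{KU} for bounded potentials. For $A=0$, Bukhgeim and Uhlmann \cite{BU} proved uniqueness from roughly half of the boundary. Their result was quantified by Heck and Wang \cite{HW}, and with a magnetic potential by Tzou \cite{Tz}. For illumination from a point, uniqueness was proved by Kenig, Sj\"ostrand and Uhlmann \cite{KSU} when $A=0$, and by Dos Santos Ferreira, Kenig, Sj\"ostrand and Uhlmann \cite{DKSU} in the magnetic case; see also \cite{KnSa,Ch}. For recent uniqueness results for conductivities with an arbitrary boundary patch, see \cite{FK} and its references.

Stability for illumination from a point was first studied by Caro, Dos Santos Ferreira and Ruiz, for $A=0$. In \cite{CDR1} they moved the point and obtained local estimates in dimension three from a quantitative microlocal support theorem for the Radon transform. In \cite{CDR2} they fixed the point and obtained global estimates from the attenuated geodesic ray transform on a hemisphere. The second route is the one followed in \cite{PRT}, and recently in \cite{ZY}. In \cite{PRT} it requires an injectivity theorem for that transform on functions and $1$-forms, a pseudodifferential analysis of its normal operator, and a solenoidal decomposition. A long quantitative holomorphic extension argument is also needed there, to remove an exponential factor from the integral identity.

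\medskip

Two observations replace these steps. Take $x_0=0$ and $\overline\Omega\subset\{x_n>0\}$. The complex geometric optics (CGO) solutions of \cite{DKSU} are attached to an axis through the light source, and their amplitudes may be multiplied by any function that is constant on the half-planes bounded by the axis. The first observation is that
\[
E_\xi(x)=\exp\Big(-i\,\frac{\xi'\cdot x'+\xi_n}{x_n}\Big),\qquad x=(x',x_n),\quad \xi=(\xi',\xi_n),
\]
is such a function, for a suitable axis passing near $x_0$, whenever $|\xi_n|/|\xi'|$ is small. It is also a plane wave in the projective coordinates $(x'/x_n,1/x_n)$. So we obtain Fourier transforms in a cone, just as in the half-boundary problem. The second observation is that the phase of the CGO solutions is $\log z$, where $z$ is a linear coordinate on each half-plane. If the transport equation is solved in the variable $z$, rather than in $\log z$ as in \cite{PRT}, then we may let $z\to\infty$, and the exponential factor drops out exactly.

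The tools themselves are known. The Carleman estimate, the variable $z$, the holomorphic amplitudes and the motion of the source come from \cite{KSU,DKSU}. Smoothing at a scale tied to the large parameter is used in \cite{KnSa,KU}. Identity \eqref{eq:ER} below is the lemma of Eskin and Ralston \cite{ER} for linear phases (see also \cite{Sun,KU}), applied on each half-plane. The projective invariance of plane integrals and its use for incomplete data are classical \cite{GGG,Pa}. Analytic continuation from a cone follows \cite{HW}, and the change of gauge in the electric step follows \cite{Tz,PRT}. Our contribution is to combine them through the amplitudes $E_\xi$. We prove everything that we use, including the Carleman estimate, apart from textbook facts on Sobolev spaces, elliptic equations and holomorphic functions.

\medskip

Section \ref{sec:fourier} treats the transform defined by the functions $E_\xi$, and Section \ref{sec:cgo} constructs the CGO solutions. Theorem \ref{thm:mag} is proved in Section \ref{sec:mag} and Theorem \ref{thm:el} in Section \ref{sec:el}. The Appendix contains the proof of the Carleman estimate.

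We write $a\lesssim b$, or $a=O(b)$, when $|a|\leq Cb$ with $C$ depending only on the quantities listed in Theorem \ref{thm:mag} and on choices determined by them. The left-hand sides in both theorems are $O(1)$, so we may and do assume that $\eps$ is smaller than any given positive constant of this kind.

\section{Projective Fourier transform on a half-space}\label{sec:fourier}

We first fix the geometry. Translate so that $x_0=0$. The set
\[
\mathscr N=\{e\in S^{n-1}: e\cdot x>0\text{ for all }x\in\overline\Omega\}
\]
is open and nonempty. Fix $e\in\mathscr N$, choose an orthonormal basis $e_1,\dots,e_n$ with $e_n=e$, and choose an open ball $B$ with $\overline\Omega\subset B$ and $\overline B\subset\{x_n>0\}$.

By compactness, there is $\kappa\in(0,1)$ such that $\chi_F$ does not vanish on $\{x\cdot\nu\leq3\kappa\}$. Let $\chi\in C^\infty(\partial\Omega)$ be supported in that set and equal to $1$ on $\{x\cdot\nu\leq2\kappa\}$. Then $\chi$ is a smooth multiple of $\chi_F$, so
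\begin{equation}\label{eq:data}
\|\chi(\Lambda_1-\Lambda_2)\|\lesssim\eps .
\end{equation}
This cutoff serves all light sources $x_*$ near $0$, because
\begin{equation}\label{eq:shadow}
(x-x_*)\cdot\nu(x)\geq\kappa\qquad\text{if } |x_*|\leq\kappa\text{ and }\chi(x)\neq1 .
\end{equation}

For $f\in L^2(\R^n)$ supported in $B$, define
\[
\mathcal Ff(\xi)=\int fE_\xi\,d\lambda,\qquad d\lambda=x_n^{2-n}\,dx .
\]
The measurements will control this transform in the cone
\[
\Gamma=\{\xi\in\R^n:|\xi_n|<\kappa|\xi'|\}.
\]
Below, $f_h$ denotes the convolution of $f$ with a standard mollifier supported in the ball of radius $h$.

\begin{lem}\label{lem:cone}
Let $f$ be supported in $\overline\Omega$, with $\|f\|_{L^2}\lesssim1$ and $\|f(\cdot+k)-f\|_{L^2}\lesssim|k|^\sigma$ for $|k|\leq1$. If $0<\delta\leq1/2$ and
\[
|\mathcal Ff(\xi)|\lesssim(1+|\xi|)^2\,\delta\qquad\text{for all }\xi\in\Gamma,
\]
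then $\|f\|_{L^2}\lesssim|\log\delta|^{-\sigma}$.
\end{lem}

\begin{proof}
The map $p\mapsto(p'/p_n,1/p_n)$ is a smooth involution of the upper half-space, and its Jacobian has modulus $p_n^{-n-1}$. Hence $\mathcal Ff$ is the ordinary Fourier transform of
\[
Jf(p)=p_n^{-3}f(p'/p_n,1/p_n).
\]
On functions supported in $B$, the operator $J$ preserves the $L^2$ and $H^1$ norms up to constants, and its values are supported in a fixed compact set.

Let $R\geq1$ be so large that $f_{1/R}$ is supported in $B$. The hypotheses give $\|f-f_{1/R}\|_{L^2}\lesssim R^{-\sigma}$ and $\|f_{1/R}\|_{H^1}\lesssim R^{1-\sigma}$. By Plancherel's theorem,
\[
\|\mathcal Ff\|_{L^2(|\xi|>R)}\lesssim\|J(f-f_{1/R})\|_{L^2}+R^{-1}\|Jf_{1/R}\|_{H^1}\lesssim R^{-\sigma}.
\]

For $|\xi|\leq R$, consider the entire function $G(\zeta)=\mathcal Ff\big((1-\zeta)Re_1+\zeta\xi\big)$. It is $O(e^{CR})$ for $|\zeta|\leq2$. For $\zeta\in I=[0,\kappa/4]$, the argument of $\mathcal Ff$ has first coordinate at least $R/2$ and last coordinate of modulus at most $\kappa R/4$. It therefore lies in $\Gamma$, and $G=O(R^2\delta)$ on $I$. Let $\theta\in(0,1)$ be the harmonic measure of $I$ at the point $1$ in $\{|\zeta|<2\}\setminus I$; it depends only on $\kappa$. The maximum principle for $\log|G|$ gives
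\[
|\mathcal Ff(\xi)|=|G(1)|\leq\Big(\sup_I|G|\Big)^{\theta}\Big(\sup_{|\zeta|=2}|G|\Big)^{1-\theta}\lesssim e^{CR}\delta^\theta .
\]
Altogether $\|f\|_{L^2}\lesssim e^{C'R}\delta^\theta+R^{-\sigma}$. For small $\delta$ we take $R=\theta|\log\delta|/(2C')$. For the other values of $\delta$ the conclusion follows from $\|f\|_{L^2}\lesssim1$.
\end{proof}

\section{Complex geometric optics solutions}\label{sec:cgo}

Extend $A_2$ to a Lipschitz field with compact support in $B$ and norm $O(1)$. Outside $\Omega$ put $A_1=A_2$ and $q_1=q_2=0$. Since $A_1=A_2$ on $\partial\Omega$, the extension of $A_1$ is also Lipschitz with norm $O(1)$. From now on
\[
A=A_1-A_2,\qquad q=q_1-q_2 .
\]
Both vanish outside $\Omega$.

\subsection{Cylindrical coordinates}

An \emph{axis} is a pair of vectors $x_*,y\in\{x_n=0\}$ with $|x_*|\leq\kappa$ and $|y|=1$. Given an axis, each point of the upper half-space is uniquely of the form
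\[
x=x_*+ty+s\eta,\qquad t\in\R,\quad s>0,\quad \eta\in S_y:=\{\eta\in S^{n-1}\cap y^\perp:\eta_n>0\}.
\]
Put $z=t+is$ and $2\dbar=\partial_t+i\partial_s$. Then $|z|=|x-x_*|$, $x_n=s\eta_n$, and
\begin{equation}\label{eq:coord}
\begin{gathered}
\nabla z=y+i\eta,\qquad \nabla z\cdot\nabla z=0,\qquad \nabla z\cdot\nabla=2\dbar,\\
\Delta z=i(n-2)/s,\qquad d\lambda=\eta_n^{2-n}\,dt\,ds\,d\eta .
\end{gathered}
\end{equation}
On $B$ we have $s\geq x_n\gtrsim1$. So $z$, $1/z$, $\eta$ and their derivatives are bounded on $B$ independently of the axis, and all constants below are uniform in the axis.

\begin{lem}\label{lem:axis}
Let $\xi\in\Gamma$ and $x_*=(-\xi_n\xi'/|\xi'|^2,0)$. Let $y=(y',0)$ be any unit vector with $y'\cdot\xi'=0$; one exists since $n\geq3$. Then $(x_*,y)$ is an axis, $E_\xi$ depends only on $\eta$, and $\|E_\xi\|_{W^{1,\infty}(B)}\lesssim1+|\xi|$.
\end{lem}

\begin{proof}
We have $|x_*|=|\xi_n|/|\xi'|<\kappa$ and $\xi'\cdot x'+\xi_n=s\,\xi'\cdot\eta'$. Hence $E_\xi=\exp(-i\xi'\cdot\eta'/\eta_n)$. The norm bound holds because $x_n\gtrsim1$ on $B$.
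\end{proof}

\subsection{Cauchy transform and the exponential term}

For a continuous field $W$ with compact support in $B$, define
\[
\Phi_W(\zeta,\eta)=\frac1{2\pi i}\int_{\C}\frac{W(x_*+ty+s\eta)\cdot(y+i\eta)}{\zeta-z}\,dt\,ds,\qquad \zeta\in\C,\ \eta\in S_y .
\]
The numerator, which we write as $W\cdot\nabla z$, vanishes for $s\leq0$ and outside a fixed disc. We also regard $\Phi_W$ as a function on $B$ through the coordinates $(z,\eta)$. It is a convolution in the first variable with a multiple of $1/(\pi z)$, the locally integrable fundamental solution of $\dbar$. Therefore
\begin{equation}\label{eq:cauchy}
\begin{gathered}
2\dbar\Phi_W=-iW\cdot\nabla z,\qquad \Phi_{\nabla\phi}=-i\phi\quad\text{for }\phi\in C^1_c(B),\\
\|\Phi_W\|_{W^{k,\infty}(B)}\lesssim\|W\|_{W^{k,\infty}(B)}\quad\text{for }k=0,1 .
\end{gathered}
\end{equation}
We put $\Phi=\Phi_A=\Phi_{A_1}-\Phi_{A_2}$.

\begin{lem}\label{lem:exp}
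For every $\eta\in S_y$ and $\zeta\in\C$,
\begin{align}
\frac1{2\pi i}\int_{\C}\frac{(A\cdot\nabla z)\,e^{\Phi}}{\zeta-z}\,dt\,ds&=e^{\Phi(\zeta,\eta)}-1,\label{eq:pole}\\
\int_{\C}(A\cdot\nabla z)\,e^{\Phi}\,dt\,ds&=\int_{\C}A\cdot\nabla z\,dt\,ds .\label{eq:ER}
\end{align}
\end{lem}

\begin{proof}
By \eqref{eq:cauchy}, the two sides of \eqref{eq:pole} have the same $\partial_{\overline\zeta}$ derivative in $\C$. Both tend to $0$ at infinity, so they agree by Liouville's theorem. Now multiply \eqref{eq:pole} by $2\pi i\zeta$ and let $\zeta\to\infty$. Since $\Phi=O(1/|\zeta|)$, we may replace $e^\Phi-1$ by $\Phi$ in the limit. This gives \eqref{eq:ER}.
\end{proof}

\subsection{CGO solutions in cylindrical coordinates}

For real $\tau$ we use the principal branch of $z^\tau$, so that $|z^\tau|=|x-x_*|^\tau$. The following Carleman estimate is a case of \cite[Proposition 2.3]{DKSU}. A direct proof, which shows the uniformity in $x_*$, is given in the Appendix.

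\begin{prop}\label{prop:carl}
Let $\LL$ be one of the operators $\LL_{\pm A_j,q_j}$. There is a constant $\tau_0\geq1$ such that
\begin{equation}\label{eq:carl1}
|\tau|\,\|z^{-\tau}w\|_{L^2(B)}\lesssim\|z^{-\tau}\LL w\|_{L^2(B)}
\end{equation}
for $|\tau|\geq\tau_0$ and $w\in C_c^\infty(B)$, and
\begin{multline}\label{eq:carl2}
\tau^2\|z^{-\tau}w\|^2_{L^2(\Omega)}+\tau\|z^{-\tau}\partial_\nu w\|^2_{L^2(\partial\Omega)}\\
\lesssim\|z^{-\tau}\LL w\|^2_{L^2(\Omega)}+\tau\|z^{-\tau}\chi\,\partial_\nu w\|^2_{L^2(\partial\Omega)}
\end{multline}
for $\tau\geq\tau_0$ and $w\in H^2(\Omega)\cap H^1_0(\Omega)$.
\end{prop}

In the next statement $\Omega'$ is a fixed open set with $\overline\Omega\subset\Omega'\subset B$. The constants, including $\tau_0$, may depend on it. We take $\Omega'=B$ except in Lemma \ref{lem:gauge}, where finitely many other sets are used.

\begin{prop}\label{prop:cgo}
Let $(W,V)$ be $(A_1,q_1)$ or $(-A_2,q_2)$. Suppose that $\dbar b=0$ in $\Omega'$ and $\|b\|_{W^{1,\infty}(\Omega')}\lesssim1$, and put
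\[
a=x_n^{1-n/2}e^{\Phi_W}b .
\]
For $|\tau|\geq\tau_0$, the equation $\LL_{W,V}u=0$ in $\Omega$ has a solution $u=z^\tau m\in H^2(\Omega)$ with
\begin{equation}\label{eq:cgo}
\|m-a\|_{L^2(\Omega)}\lesssim|\tau|^{-1/2},\qquad \|m\|_{H^1(\Omega)}\lesssim|\tau|^{1/2},\qquad \|m\|_{L^2(\partial\Omega)}\lesssim1 .
\end{equation}
\end{prop}

\begin{proof}
Since $\nabla z\cdot\nabla z=0$, the conjugated operator is
\[
P:=z^{-\tau}\LL_{W,V}\,z^{\tau}=\LL_{W,V}-\tau z^{-1}T,\qquad T=2\nabla z\cdot(\nabla+iW)+\Delta z .
\]

\noindent\textit{Transport equation.} By \eqref{eq:coord}, $(2\nabla z\cdot\nabla+\Delta z)x_n^{1-n/2}=0$. Together with \eqref{eq:cauchy}, this gives $Ta=0$ in $\Omega'$ and $\|a\|_{W^{1,\infty}(\Omega')}\lesssim1$. Let $h=|\tau|^{-1/2}$, with $\tau_0$ so large that $a_h$ is defined near $\overline\Omega$. On $\Omega$,
\[
a_h-a=O(h),\qquad \nabla a_h=O(1),\qquad \nabla^2a_h=O(h^{-1}).
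\]
The coefficients of $T$ are Lipschitz, and $|c\,g_h-(cg)_h|\leq h\|\nabla c\|_{L^\infty}\|g\|_{L^\infty}$ for any Lipschitz $c$ and bounded $g$. Thus $Ta_h=Ta_h-(Ta)_h=O(h)$, and
\[
f:=-\chi_\Omega Pa_h=O(h^{-1}+|\tau|h)=O(|\tau|^{1/2}).
\]

\noindent\textit{Correction term.} The transpose of $P$ is $P^t=z^{\tau}\LL_{-W,V}\,z^{-\tau}$. By \eqref{eq:carl1}, $|\tau|\|v\|_{L^2}\lesssim\|P^tv\|_{L^2}$ for $v\in C_c^\infty(B)$. The Hahn--Banach theorem, applied to the functional $P^tv\mapsto\int fv\,dx$, gives $r$ with
\[
Pr=f\ \text{ in }B,\qquad \|r\|_{L^2(B)}\lesssim|\tau|^{-1}\|f\|_{L^2(B)}\lesssim|\tau|^{-1/2}.
\]
The lower order coefficients of $P$ are $O(|\tau|)$, and those of first order are Lipschitz. Interior regularity therefore gives first $r\in H^1_{\rm loc}(B)$ and then $r\in H^2_{\rm loc}(B)$. Testing the equation with $\vartheta^2\overline r$, where $\vartheta\in C_c^\infty(B;\R)$ equals $1$ on $\Omega$, yields
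\[
\|\nabla r\|_{L^2(\Omega)}\lesssim|\tau|\,\|r\|_{L^2(B)}+|\tau|^{-1}\|f\|_{L^2(B)}\lesssim|\tau|^{1/2}.
\]
By the trace inequality, $\|r\|^2_{L^2(\partial\Omega)}\lesssim\|r\|_{L^2(\Omega)}\|r\|_{H^1(\Omega)}\lesssim1$. So $m=a_h+r$ has the required properties.
\end{proof}

\section{Stability estimate for the magnetic field}\label{sec:mag}

\subsection{From the partial DN maps to the potentials}

The measurements enter only through the following lemma, which serves for both theorems. In this section and the next, a norm of a function without a subscript is that of $L^2(\Omega)$. We put
\[
a_2=x_n^{1-n/2}e^{-\Phi_{A_2}} .
\]

\begin{lem}\label{lem:bdry}
There is a constant $c>0$ such that the following holds for $\tau_0\leq\tau\leq c|\log\eps|$. Let $u\in H^2(\Omega)$ have the same trace and the same normal derivative on $\partial\Omega$ as a solution $u_1\in H^2(\Omega)$ of $\LL_1u_1=0$. Suppose that $\|z^{-\tau}u\|_{H^1(\Omega)}\lesssim\tau^{1/2}$. Then $f=z^{-\tau}\LL_2u$ satisfies
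\[
\Big|\int_\Omega f\,a_2\,dx\Big|\lesssim\tau^{-1/2}\big(1+\|f\|\big).
\]
\end{lem}

\begin{proof}
Let $w\in H^2(\Omega)\cap H^1_0(\Omega)$ solve $\LL_2w=\LL_2u$. Then $\LL_2(u-w)=0$, and $u-w$ has the same trace as $u_1$. Since $A_1=A_2$ on $\partial\Omega$,
\[
\partial_\nu w=(\Lambda_1-\Lambda_2)(u|_{\partial\Omega}).
\]
By \eqref{eq:data} and the $H^2$ estimate for the Dirichlet problem,
\begin{align*}
\|\chi\partial_\nu w\|_{H^{-1/2}(\partial\Omega)}&\lesssim\eps\|u\|_{H^1(\Omega)}\lesssim\eps\,e^{C\tau},\\
\|\chi\partial_\nu w\|_{H^{1/2}(\partial\Omega)}&\lesssim\|\LL_2w\|+\|w\|\lesssim e^{C\tau}\big(\|f\|+\|z^{-\tau}w\|\big).
\end{align*}
Multiplying these bounds, we find a constant $C_1$ such that
\[
\tau\|z^{-\tau}\chi\partial_\nu w\|^2_{L^2(\partial\Omega)}\lesssim\eps\,e^{C_1\tau}\big(\|f\|+\|z^{-\tau}w\|\big).
\]
Take $c=1/C_1$, so that $\eps\,e^{C_1\tau}\leq1$, and insert this in \eqref{eq:carl2}. By Young's inequality, the term $\|z^{-\tau}w\|$ is absorbed by the left-hand side at the cost of an additive constant. Hence
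\begin{equation}\label{eq:neumann}
\|z^{-\tau}\partial_\nu w\|_{L^2(\partial\Omega)}\lesssim\tau^{-1/2}\big(1+\|f\|\big).
\end{equation}
Notice that no bound on the inverse of $\LL_2$ has been used.

Proposition \ref{prop:cgo}, with $b=1$ and parameter $-\tau$, gives a solution $v=z^{-\tau}m_2$ of $\LL_{-A_2,q_2}v=0$ with amplitude $a_2$. By Green's formula,
\[
\int_\Omega f\,m_2\,dx=\int_\Omega(\LL_2w)\,v\,dx=-\int_{\partial\Omega}(z^{-\tau}\partial_\nu w)\,m_2\,dS .
\]
The lemma follows from \eqref{eq:neumann}, since $\|m_2\|_{L^2(\partial\Omega)}\lesssim1$ and $\|m_2-a_2\|\lesssim\tau^{-1/2}$.
\end{proof}

We apply the lemma to functions $u=z^\tau m$ that solve $\LL_{A_2+W,\,q_1}u=0$ for some field $W$. Subtracting this equation from $\LL_2u$ gives
\begin{equation}\label{eq:f}
f=2i\tau z^{-1}(W\cdot\nabla z)\,m+2iW\cdot\nabla m+\big(i\dive W-W\cdot(W+2A_2)-q\big)m .
\end{equation}

\begin{prop}\label{prop:mag}
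Let $\delta=|\log\eps|^{-1/2}$. If $b\in W^{1,\infty}(\Omega')$ and $\dbar b=0$, then
\[
\Big|\int_\Omega(A\cdot\nabla z)\,e^{\Phi}\,b\,d\lambda\Big|\lesssim\delta\,\|b\|_{W^{1,\infty}(\Omega')} .
\]
\end{prop}

\begin{proof}
We may assume that $\|b\|_{W^{1,\infty}(\Omega')}=1$. Let $\tau=c|\log\eps|$, and let $u=z^\tau m$ be the solution of $\LL_1u=0$ with amplitude $a_1=x_n^{1-n/2}e^{\Phi_{A_1}}zb$. By \eqref{eq:cgo} and \eqref{eq:f} with $W=A$,
\[
\big\|f-2i\tau z^{-1}(A\cdot\nabla z)\,a_1\big\|\lesssim\tau^{1/2},\qquad \|f\|\lesssim\tau .
\]
So Lemma \ref{lem:bdry} gives $\tau\int_\Omega z^{-1}(A\cdot\nabla z)\,a_1a_2\,dx=O(\tau^{1/2})$. This is the claim, because $z^{-1}a_1a_2\,dx=e^\Phi b\,d\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mag}}

Let $\xi\in\Gamma$, take an axis as in Lemma \ref{lem:axis}, and apply Proposition \ref{prop:mag} with $b=E_\xi$. Both $E_\xi$ and the density of $d\lambda$ in \eqref{eq:coord} depend only on $\eta$. Integrating first in $t$ and $s$, we can therefore remove $e^\Phi$ by \eqref{eq:ER}:
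\[
\Big|\int A\cdot(y+i\eta)\,E_\xi\,d\lambda\Big|\lesssim(1+|\xi|)\,\delta .
\]
The axis $(x_*,-y)$ is also allowed, and it has the same function $\eta(x)$. Subtracting the two estimates, we obtain
\[
|\mathcal F(A\cdot y)(\xi)|\lesssim(1+|\xi|)\,\delta\qquad\text{for every unit vector }y=(y',0)\text{ with }y'\cdot\xi'=0 .
\]
Let $j,k<n$. The vector $\xi_je_k-\xi_ke_j$ is a multiple of such a $y$, and $x_n\partial_jE_\xi=-i\xi_jE_\xi$. An integration by parts thus gives
\[
\mathcal F\big(x_n(dA)_{jk}\big)(\xi)=i\xi_j\,\mathcal FA^k(\xi)-i\xi_k\,\mathcal FA^j(\xi)=O\big((1+|\xi|)^2\delta\big).
\]
The function $x_n(dA)_{jk}$ has norm $O(1)$ in $C^\sigma(\overline\Omega)$ and vanishes outside $\overline\Omega$. A translation of length $h\leq1$ changes it by $O(h^\sigma+h^{1/2})=O(h^\sigma)$ in $L^2(\R^n)$. By Lemma \ref{lem:cone}, $\|(dA)_{jk}\|\lesssim|\log\delta|^{-\sigma}$ for all $j,k<n$. Since $e=e_n$, this says that
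\[
\|e\wedge dA\|\lesssim\big(\log|\log\eps|\big)^{-\sigma}.
\]
Now $e\in\mathscr N$ was arbitrary, and $\mathscr N$ contains a basis of $\R^n$. Applying the estimate to the vectors of one such basis, we get it for every unit vector $e$ by linearity. As $n\geq3$, each component $(dA)_{jk}$ is, up to sign, a component of $e_l\wedge dA$ for some $l\neq j,k$. This proves Theorem \ref{thm:mag}.\qed

\section{Stability estimate for the electric potential}\label{sec:el}

Put $p=2n$ and $\mu=(\log|\log\eps|)^{-\sigma/n}$. Then $\delta\lesssim\mu$, and Theorem \ref{thm:mag} gives
\begin{equation}\label{eq:mu}
\|dA\|_{L^p}\leq\|dA\|_{L^2}^{1/n}\|dA\|_{L^\infty}^{1-1/n}\lesssim\mu .
\end{equation}
We first make $A$ small by a change of gauge that is trivial on the boundary.

\begin{lem}\label{lem:gauge}
There is $\phi\in W^{2,p}(B)\cap C^1_c(B)$ such that $e^{i\phi}=1$ and $\nabla\phi=0$ on $\partial\Omega$, and
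\begin{equation}\label{eq:gauge}
\|A-\nabla\phi\|_{W^{1,p}(B)}\lesssim\mu,\qquad \|\Phi+i\phi\|_{L^\infty(B)}\lesssim\mu\quad\text{for every axis}.
\end{equation}
\end{lem}

\begin{proof}
The second bound follows from the first by \eqref{eq:cauchy}, since $\Phi+i\phi=\Phi_{A-\nabla\phi}$ and $W^{1,p}(B)\subset C(\overline B)$.

Let $\Delta^{-1}$ be the Newtonian potential. By the Calder\'on--Zygmund inequality \cite[Theorem 9.9]{GT}, it is bounded from $L^p(B)$ to $W^{2,p}(B)$. The function $\phi_0=\Delta^{-1}\dive A$ satisfies
\[
A^k-\partial_k\phi_0=\sum_j\partial_j\Delta^{-1}(dA)_{jk},
\]
so $\|A-\nabla\phi_0\|_{W^{1,p}(B)}\lesssim\mu$ by \eqref{eq:mu}. Let $G_0,\dots,G_L$ be the components of $B\setminus\overline\Omega$, with $G_0$ the one adjacent to $\partial B$. They are smooth domains with disjoint closures, and $A$ vanishes on them. Poincar\'e's inequality gives constants $c_l\in\C$ with $\|\phi_0-c_l\|_{W^{2,p}(G_l)}\lesssim\mu$. After adding a constant to $\phi_0$, we have $c_0=0$. The function equal to $\phi_0-c_l$ on each $G_l$ has an extension to $B$ with $W^{2,p}$ norm $O(\mu)$. Subtracting this extension from $\phi_0$, we get $\phi\in W^{2,p}(B)\cap C^1_c(B)$ which satisfies \eqref{eq:gauge} and equals $c_l$ on $G_l$. If $L=0$, the proof is complete.

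It remains to treat the cavities $G_l$, $l\geq1$. Fix an axis and a point of $G_l$, with coordinates $(\zeta,\eta_0)$. Choose $0\leq\beta\in C_c^\infty(S_y)$ with $\int\beta\,\eta_n^{2-n}d\eta=1$, supported so close to $\eta_0$ that $\{\zeta\}\times\supp\beta\subset G_l$. Then $b=\beta(\eta)/(\zeta-z)$ is smooth, with bounded derivatives, on a neighborhood $\Omega'$ of $\overline\Omega$, and $\dbar b=0$ there. These choices depend only on the geometry. Proposition \ref{prop:mag} and \eqref{eq:pole} give
\[
\Big|\int_{S_y}\big(e^{\Phi(\zeta,\eta)}-1\big)\,\beta(\eta)\,\eta_n^{2-n}\,d\eta\Big|\lesssim\delta\lesssim\mu .
\]
On the support of $\beta$ we have $\Phi(\zeta,\eta)=-ic_l+O(\mu)$ by \eqref{eq:gauge}, and $\Phi=O(1)$. Hence $e^{-ic_l}=1+O(\mu)$. Since $\mu$ is small, $c_l=2\pi k_l+O(\mu)$ for some integer $k_l$. Fix $\vartheta_l\in C_c^\infty(B)$ equal to $1$ on $G_l$ and to $0$ on the other components. Replacing $\phi$ by $\phi-\sum_{l\geq1}(c_l-2\pi k_l)\vartheta_l$ preserves \eqref{eq:gauge} and gives the boundary conditions.
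\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:el}]
Let $\xi\in\Gamma$ and take an axis as in Lemma \ref{lem:axis}. Put $\tau=\mu^{-2/3}$, which lies between $\tau_0$ and $c|\log\eps|$ for small $\eps$. Let $u_1=z^\tau m_1$ be the solution of $\LL_1u_1=0$ with amplitude
\[
a_1=(1+|\xi|)^{-1}x_n^{1-n/2}e^{\Phi_{A_1}}E_\xi .
\]
With $\phi$ from Lemma \ref{lem:gauge}, set
\[
W=A-\nabla\phi,\qquad m=e^{i\phi}m_1,\qquad u=z^\tau m=e^{i\phi}u_1 .
\]
Then $u\in H^2(\Omega)$ has the same trace and normal derivative as $u_1$, and it solves $\LL_{A_2+W,\,q_1}u=0$. By \eqref{eq:gauge}, $\|W\|_{L^\infty}\lesssim\mu$ and $\|\phi\|_{C^1}\lesssim1$. So $\|m\|\lesssim1$ and $\|m\|_{H^1(\Omega)}\lesssim\tau^{1/2}$. The inequalities of H\"older and Sobolev give
\[
\|(\dive W)\,m\|\lesssim\|\dive W\|_{L^n(\Omega)}\|m\|_{H^1(\Omega)}\lesssim\mu\tau^{1/2}.
\]
Thus every term of \eqref{eq:f} that contains $W$ has norm $O(\mu\tau)$, and
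\[
\|f+q\,e^{i\phi}a_1\|\lesssim\mu\tau+\tau^{-1/2}\lesssim\mu^{1/3},\qquad \|f\|\lesssim1 .
\]
Lemma \ref{lem:bdry} now yields
\[
\Big|\int q\,e^{\Phi+i\phi}E_\xi\,d\lambda\Big|\lesssim(1+|\xi|)\,\mu^{1/3}.
\]
By \eqref{eq:gauge}, $e^{\Phi+i\phi}=1+O(\mu)$. Therefore $|\mathcal Fq(\xi)|\lesssim(1+|\xi|)\mu^{1/3}$ for all $\xi\in\Gamma$. The bound on $q$ in $H^\sigma(\R^n)$ implies $\|q(\cdot+k)-q\|_{L^2}\lesssim|k|^\sigma$, so Lemma \ref{lem:cone} applies and gives
\[
\|q\|\lesssim|\log\mu|^{-\sigma}\lesssim\big(\log\log|\log\eps|\big)^{-\sigma}.\qedhere
\]
\end{proof}

\appendix

\section{Carleman estimate with boundary terms}

We prove Proposition \ref{prop:carl} by convexifying the weight, as in \cite{KSU,DKSU}. Let $G$ be $B$ or $\Omega$. By density we may assume that $w\in C^\infty(\overline G)$ and $w=0$ on $\partial G$.

Write $x=x_*+e^\rho\omega$ with $\omega\in S^{n-1}$. The metric $g=|x-x_*|^{-2}|dx|^2$ is the product metric on $\R\times S^{n-1}$. On $B$ it is comparable to the Euclidean metric, and $\rho$ is bounded, uniformly in $x_*$. In this proof the norms, gradients and normal derivatives are those of $g$. Since $|x-x_*|^2\Delta=\Delta_g+(n-2)\partial_\rho$, the operator $-|x-x_*|^2\LL$ differs from $\Delta_g$ by a first order operator with coefficients $O(1)$.

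For a constant $K\geq1$, put $\psi(\rho)=\tau\rho-K\rho^2/2$ and $v=e^{-\psi}w$. Let $\tau_0=\tau_0(K)$ be so large that $1/2\leq\psi'/\tau\leq2$ and $(\psi')^2\geq K$ on $B$ when $|\tau|\geq\tau_0$. Then
\begin{equation}\label{eq:A1}
\|e^{-\psi}\Delta_gw\|^2\leq C_0\big(\|e^{-\psi}\LL w\|^2+\|\nabla v\|^2+\|\psi'v\|^2\big),
\end{equation}
where the norms are in $L^2(G)$ and $C_0$ does not depend on $K$. We have $e^{-\psi}\Delta_gw=P_1v+P_2v$ with
\[
P_1=\Delta_g+(\psi')^2,\qquad P_2=2\psi'\partial_\rho-K .
\]
The field $\partial_\rho$ is parallel, $\psi''=-K$, and $v=0$ on $\partial G$. So integration by parts gives
\begin{align*}
2\re(\Delta_gv,P_2v)&=4K\|\partial_\rho v\|^2+2\int_{\partial G}\psi'\,\partial_\nu\rho\,|\partial_\nu v|^2,\\
2\re((\psi')^2v,P_2v)&=4K\|\psi'v\|^2,\\
K\|\nabla v\|^2&=K\|\psi'v\|^2-K\re(P_1v,v)\leq2K\|\psi'v\|^2+\|P_1v\|^2 .
\end{align*}
Since $\|P_1v+P_2v\|^2\geq\|P_1v\|^2+2\re(P_1v,P_2v)$, it follows that
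\[
\|e^{-\psi}\Delta_gw\|^2\geq K\big(\|\nabla v\|^2+\|\psi'v\|^2\big)+2\int_{\partial G}\psi'\,\partial_\nu\rho\,|\partial_\nu v|^2 .
\]
Fix $K=C_0+1$ and compare with \eqref{eq:A1}:
\[
\|\psi'v\|^2+2\int_{\partial G}\psi'\,\partial_\nu\rho\,|\partial_\nu v|^2\leq C_0\|e^{-\psi}\LL w\|^2 .
\]
The weight $e^{-\psi}$ is comparable to $|z|^{-\tau}$. For $w\in C_c^\infty(B)$ the boundary term vanishes, and we get \eqref{eq:carl1}. On $\partial\Omega$ we have $\partial_\nu v=e^{-\psi}\partial_\nu w$, and $\partial_\nu\rho$ is the cosine of the angle between $x-x_*$ and the outer normal. Thus $|\partial_\nu\rho|\leq1$ everywhere, and $\partial_\nu\rho\gtrsim1$ where $\chi\neq1$, by \eqref{eq:shadow}. For $\tau\geq\tau_0$ this gives \eqref{eq:carl2}.\qed

\begin{thebibliography}{99}

\bibitem{BU} A.~L. Bukhgeim and G.~Uhlmann, \emph{Recovering a potential from partial Cauchy data}, Comm. Partial Differential Equations \textbf{27} (2002), 653--668.

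\bibitem{CDR1} P.~Caro, D.~Dos Santos Ferreira and A.~Ruiz, \emph{Stability estimates for the Radon transform with restricted data and applications}, Adv. Math. \textbf{267} (2014), 523--564.

\bibitem{CDR2} P.~Caro, D.~Dos Santos Ferreira and A.~Ruiz, \emph{Stability estimates for the Calder\'on problem with partial data}, J. Differential Equations \textbf{260} (2016), 2457--2489.

\bibitem{Ch} F.~J. Chung, \emph{A partial data result for the magnetic Schr\"odinger inverse problem}, Anal. PDE \textbf{7} (2014), 117--157.

\bibitem{DKSU} D.~Dos Santos Ferreira, C.~E. Kenig, J.~Sj\"ostrand and G.~Uhlmann, \emph{Determining a magnetic Schr\"odinger operator from partial Cauchy data}, Comm. Math. Phys. \textbf{271} (2007), 467--488.

\bibitem{ER} G.~Eskin and J.~Ralston, \emph{Inverse scattering problem for the Schr\"odinger equation with magnetic potential at a fixed energy}, Comm. Math. Phys. \textbf{173} (1995), 199--224.

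\bibitem{FK} A.~Feizmohammadi and K.~Krupchyk, \emph{Complex geometric optics and the local Calder\'on problem}, arXiv:2612.48908.

\bibitem{GGG} I.~M. Gelfand, S.~G. Gindikin and M.~I. Graev, \emph{Selected Topics in Integral Geometry}, American Mathematical Society, 2003.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HW} H.~Heck and J.-N. Wang, \emph{Stability estimates for the inverse boundary value problem by partial Cauchy data}, Inverse Problems \textbf{22} (2006), 1787--1796.

\bibitem{KSU} C.~E. Kenig, J.~Sj\"ostrand and G.~Uhlmann, \emph{The Calder\'on problem with partial data}, Ann. of Math. (2) \textbf{165} (2007), 567--591.

\bibitem{KnSa} K.~Knudsen and M.~Salo, \emph{Determining nonsmooth first order terms from partial boundary measurements}, Inverse Probl. Imaging \textbf{1} (2007), 349--369.

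\bibitem{KU} K.~Krupchyk and G.~Uhlmann, \emph{Uniqueness in an inverse boundary problem for a magnetic Schr\"odinger operator with a bounded magnetic potential}, Comm. Math. Phys. \textbf{327} (2014), 993--1009.

\bibitem{NSU} G.~Nakamura, Z.~Sun and G.~Uhlmann, \emph{Global identifiability for an inverse problem for the Schr\"odinger equation in a magnetic field}, Math. Ann. \textbf{303} (1995), 377--388.

\bibitem{Pa} V.~Palamodov, \emph{Reconstructive Integral Geometry}, Birkh\"auser, 2004.

\bibitem{PRT} L.~Potenciano-Machado, A.~Ruiz and L.~Tzou, \emph{Stability estimates for the magnetic Schr\"odinger operator with partial measurements}, J. Differential Equations \textbf{321} (2022), 475--521. Our comparisons refer to the version arXiv:2009.12866.

\bibitem{Sun} Z.~Sun, \emph{An inverse boundary value problem for Schr\"odinger operators with vector potentials}, Trans. Amer. Math. Soc. \textbf{338} (1993), 953--969.

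\bibitem{Tz} L.~Tzou, \emph{Stability estimates for coefficients of magnetic Schr\"odinger equation from full and partial boundary measurements}, Comm. Partial Differential Equations \textbf{33} (2008), 1911--1952.

\bibitem{ZY} X.~Zhao and G.~Yuan, \emph{Stability estimates for the magnetic Schr\"odinger equation with partial data}, arXiv:2612.08549.

\end{thebibliography}

\end{document}
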